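\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\capt}{\operatorname{capt}}
\newcommand{\thc}{\operatorname{th}_c}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\up}{^{\uparrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Tight bounds for capture time and cop throttling in minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the length of the game of Cops and Robbers depends on the number of cops.
We prove that on every connected $K_t$-minor-free graph with $n$ vertices, any number $k\ge (t-1)(t-2)$ of cops can capture the robber in $O_t(n/k)$ rounds.
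This is best possible, and it shows that the cop throttling number is $O(\sqrt n)$ in every proper minor-closed class.
For graphs of Euler genus $g$, we prove the bound $40n/(k-2g)$ for all $k\ge 2g+3$, which answers a question of Bonato and Mohar in this range.
For planar graphs and $k\ge18$, we determine the worst-case capture time, up to a constant factor, as a function of $n$, $k$ and the radius.
This improves results of Bonato, P\'erez-Gim\'enez, Pra{\l}at and Reiniger, and of Geneson.
\end{abstract}

\maketitle

\section{Introduction}

Cops and Robbers is a pursuit game that goes back to Quilliot \cite{Q}, Nowakowski and Winkler \cite{NW}, and Aigner and Fromme \cite{AF}.
First $k$ cops choose vertices of a connected graph $G$, and then a robber chooses a vertex.
In each round, every cop moves along an edge or stays in place, after which the robber does the same.
All positions are visible, and the robber is \emph{captured} when he shares a vertex with a cop.
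The \emph{cop number} $c(G)$ is the least $k$ for which the cops can force a capture.
Aigner and Fromme \cite{AF} showed that $c(G)\le3$ for planar $G$, and Andreae \cite{And} showed that $c(G)\le\binom{t-1}{2}$ if $G$ has no $K_t$ minor.

The \emph{$k$-capture time} $\capt_k(G)$ is the least number of rounds within which $k$ cops can force a capture \cite{BGHK,BPPR}.
For fixed $k\ge2$, it can be of order $n^{k+1}$ on graphs with $n$ vertices and cop number $k$ \cite{BEUW,Kin}.
To weigh the number of cops against the time they need, Breen et al.\ \cite{Breen} defined the \emph{cop throttling number}
\[
\thc(G)=\min_k\{k+\capt_k(G)\},
\]
and asked whether it is always $O(\sqrt n)$.
Bonato et al.\ \cite{Opt} found graphs with $\thc(G)=\Omega(n^{2/3})$, which leaves the problem of deciding for which classes the square-root bound holds.
It is known for trees and unicyclic graphs \cite{Breen}, for chordal graphs \cite{Opt}, and for cactus graphs, where Geneson \cite{Gen} solved a problem from \cite{Breen} by proving $\thc(G)\le16\sqrt n+16$.

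For planar graphs, the following two bounds are known.

\begin{theorem}[Pisantechakool and Tan \cite{PT}]\label{thm:PT}
Every connected planar graph $G$ on $n$ vertices satisfies $\capt_3(G)\le2n$.
\end{theorem}

\begin{theorem}[Bonato, P\'erez-Gim\'enez, Pra{\l}at and Reiniger \cite{BPPR}]\label{thm:BPPR}
If $G$ is a connected planar graph with $n$ vertices and radius $\rho$, and $k\ge12\sqrt n$, then $\capt_k(G)\le6\rho\log n$.
\end{theorem}

Neither gives $\thc(G)=O(\sqrt n)$ for all planar graphs.
Our main result gives this bound, together with the whole trade-off between cops and time, whenever a fixed minor is excluded.

\begin{theorem}\label{thm:minor}
For every $t\ge3$ there is a constant $C_t$ such that every connected $K_t$-minor-free graph $G$ on $n$ vertices satisfies
\[
\capt_k(G)\le C_t\,\frac nk\qquad\text{for all }k\ge(t-1)(t-2).
\]
In particular, $\thc(G)=O_t(\sqrt n)$.
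\end{theorem}

Both bounds have the right order.
In $j$ rounds, $k$ cops can reach at most $k(2j+1)$ vertices of the path $P_n$, so $\capt_k(P_n)=\Omega(n/k)$ for every $k<n$.

We next consider graphs on surfaces.
Bonato and Mohar \cite[Section 3]{BM} asked for bounds on the capture time of graphs of higher genus.
With few cops, the bound they record is the general one, a polynomial in $n$ whose degree grows with the genus.
We show that once $2g$ cops are set aside, the planar trade-off holds with an absolute constant.

\begin{theorem}\label{thm:genus}
Every connected graph $G$ with $n$ vertices and Euler genus $g$ satisfies
\[
\capt_k(G)\le\frac{40n}{k-2g}\quad\text{for all }k\ge2g+3,
\qquad\text{and}\qquad
\thc(G)\le12\sqrt n+2g+5.
\]
\end{theorem}

Thus $\thc(G)=O(\sqrt n)$ as long as $g=O(\sqrt n)$.
Lemma~\ref{lem:threshold} shows that this range of $g$ cannot be enlarged.
Theorems~\ref{thm:minor} and~\ref{thm:genus} make no claim about values of $k$ between $c(G)$ and the stated thresholds.

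Our last result is the sharp form of Theorem~\ref{thm:BPPR}.
Let $M(n,k,\rho)$ be the maximum of $\capt_k(G)$ over all connected planar graphs with $n$ vertices and radius at most $\rho$.

\begin{theorem}\label{thm:planar}
For all integers $18\le k<n$ and $\rho\ge4$, we have
\[
M(n,k,\rho)=
\begin{cases}
\Theta\!\left(\dfrac{\rho\log(n/\rho)}{\log k}\right)&\text{if }k\rho\le n,\\[3mm]
\Theta\!\left(\dfrac nk\right)&\text{if }k\rho\ge n,
\end{cases}
\]
with absolute implied constants.
\end{theorem}

In particular, $18$ cops already achieve the time $O(\rho\log n)$ of Theorem~\ref{thm:BPPR}, while $12\sqrt n$ cops need only $O(\rho)$ rounds.

Section~\ref{sec:outline} sketches the arguments and Section~\ref{sec:prelim} collects the tools.
We prove Theorem~\ref{thm:minor} in Section~\ref{sec:minor} and the upper bounds for surfaces in Section~\ref{sec:surfaces}.
Section~\ref{sec:lower} contains the matching constructions.

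\section{Outline of the proofs}\label{sec:outline}

Suppose that we have $O(n/r)$ cops and want to win in $O(r)$ rounds.
As in Geneson's proof for cactus graphs \cite{Gen}, we first confine the robber to a piece with fewer than $r$ vertices, and then let a nearby team capture him there.
In a cactus, the cops can simply occupy the boundaries of the pieces.
In a planar graph, these boundaries may have order $n/\sqrt r$ in total (see \cite{Fre}), and this approach only gives $\thc(G)=O(n^{2/3})$.

We therefore cut the graph along shortest paths, each of which can be guarded by one cop.
Abraham and Gavoille \cite{AG} showed that minor-free graphs have balanced separators made of boundedly many paths, each being a shortest path once the earlier ones are deleted; see Le \cite{Le} for a recent rooted variant.
The difficulty is that the guard of a later path can only settle after the earlier guards are in place.
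If such separators are applied recursively, the waiting times of the levels add up.

We avoid the recursion by showing that a single preliminary deletion suffices.
There is a set $S$ of $O(n/r)$ vertices such that $O(n/r)$ paths, \emph{all of them shortest paths in $G-S$}, cut $G-S$ into pieces with fewer than $r$ vertices.
The strategy then has three steps.
\begin{itemize}
\item The cops occupy $S$ from the start, which costs no time.
\item We split the paths into segments with at most $r$ vertices. All segments become guarded simultaneously within $r$ rounds.
\item A nearby team runs a version of Andreae's strategy in the robber's piece. We show that this takes linear time.
\end{itemize}
On a surface we can take $S=\emptyset$.
When the radius $\rho$ is small, any cop can be reassigned in $O(\rho)$ rounds, so it pays to repeat the cutting, each time shrinking the robber's territory by a factor of order $k$.

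\section{Preliminaries}\label{sec:prelim}

All graphs are finite, and simple unless stated otherwise.
A \emph{geodesic} of $H$ is a shortest path between its ends in $H$.
For a rooted forest $T$ and $W\subseteq V(T)$, let $T\up(W)$ be the set of vertices on the paths from $W$ to the roots.
We call $T\up(\{v\})$ the \emph{root path} of $v$.
A \emph{BFS forest} of $H$ consists of a breadth-first search tree of each component.
Its root paths, and their subpaths, are geodesics of $H$.

A set $X$ is \emph{guarded} in a round if the robber is captured in that round whenever he starts it in $X$.
When analysing a strategy, we assume that the robber survives the rounds under discussion.
So, while $X$ is guarded, he stays in one component of $G-X$.
We need the lemma of Aigner and Fromme \cite{AF} with its running time.

\begin{lemma}\label{lem:guard}
Let $H$ be an induced subgraph of $G$, and let $P$ be a geodesic of $H$ with $p$ vertices.
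A cop standing on $P$ can move along $P$ so that $P$ is guarded from her $p$th move on, for as long as the robber stays in $H$.
\end{lemma}

\begin{proof}
Write $P=v_0\dots v_{p-1}$.
The \emph{shadow} of a robber at $u$ is $v_j$, where $j=\min\{\dist_H(v_0,u),p-1\}$.
It moves at most one step per round, and it equals $u$ when $u\in V(P)$.
The cop steps towards the shadow, or stays if she is on it.
Once she ends a move on the shadow, she ends every later move there.
Until then the shadow cannot get past her, so all her steps have the same direction, and there are fewer than $p$ of them.
\end{proof}

A \emph{tree-decomposition} $(\cT,\beta)$ of $G$ assigns a \emph{bag} $\beta(x)\subseteq V(G)$ to each node $x$ of a tree $\cT$, so that every edge lies in a bag and the nodes whose bags contain a given vertex form a nonempty subtree.
The \emph{adhesion set} of an edge $xy$ of $\cT$ is $\beta(x)\cap\beta(y)$.
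The \emph{torso} of $x$ is obtained from $G[\beta(x)]$ by turning the adhesion set of each edge at $x$ into a clique.
We use the following standard facts.
Every clique lies in a bag.
The nodes whose bags meet a given connected set form a subtree.
A connected set that meets the bags at both ends of an edge meets its adhesion set.

\begin{lemma}\label{lem:cut}
Let $\cT$ be a tree with nonnegative node weights of total $w$, and let $r>0$.
There is a set $Z$ of at most $w/r$ nodes such that every component of $\cT-Z$ has weight less than $r$.
\end{lemma}

\begin{proof}
Root $\cT$.
While the remaining tree has weight at least $r$, take a deepest node whose remaining subtree has weight at least $r$, add the node to $Z$, and discard that subtree.
\end{proof}

A \emph{standard weighting} of $(\cT,\beta)$ assigns each vertex of $G$ to one node whose bag contains it, and weights each node by the number of vertices assigned to it.
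If a connected set $J$ avoids the bags of $Z$, then all nodes whose bags meet $J$ lie in one component of $\cT-Z$.
Hence $|J|$ is at most the weight of that component.

The next lemma comes from the tree--cotree method; see Eppstein \cite{Epp} and Dujmovi\'c, Morin and Wood \cite{DMW}.
As we need it for arbitrary spanning trees, we include a proof in Appendix~\ref{app}.

\begin{lemma}\label{lem:surface}
Let $\Gamma$ be a connected graph of Euler genus at most $g$, with a rooted spanning tree $T$.
There is a set $W_0$ of at most $2g$ vertices such that $\Gamma-T\up(W_0)$ is planar, and $\Gamma$ has a tree-decomposition in which the bag of each node $x$ is $T\up(W_0\cup W_x)$ for some set $W_x$ of at most three vertices.
\end{lemma}

Finally, we recall the structure theorem of Robertson and Seymour.

\begin{definition}\label{def:almost}
A graph $\Gamma$ is \emph{$h$-almost-embeddable} if there is an \emph{apex set} $A$ of at most $h$ vertices such that $\Gamma-A=\Gamma_0\cup\Gamma_1\cup\dots\cup\Gamma_s$, where $s\le h$ and the following hold.
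\begin{itemize}
\item $\Gamma_0$ is embedded in a surface of Euler genus at most $h$, and the \emph{vortices} $\Gamma_1,\dots,\Gamma_s$ are pairwise vertex-disjoint.
\item The surface contains disjoint closed discs $D_1,\dots,D_s$, where $D_i$ meets $\Gamma_0$ exactly in the vertices of $V(\Gamma_0)\cap V(\Gamma_i)$, and these lie on the boundary of $D_i$.
\item These vertices can be listed as $x_1,\dots,x_m$ in their order along the boundary, so that $\Gamma_i$ has a path-decomposition $(Q_{x_1},\dots,Q_{x_m})$ with $x_j\in Q_{x_j}$ and $|Q_{x_j}|\le h+1$ for all $j$.
\end{itemize}
\end{definition}

\begin{theorem}[Robertson and Seymour \cite{RS}]\label{thm:RS}
For every $t$ there is $h=h(t)$ such that every $K_t$-minor-free graph has a tree-decomposition whose torsos are $h$-almost-embeddable and whose adhesion sets have size at most $h$.
\end{theorem}

The bound on the adhesion sets follows from the usual statement by enlarging $h$, since almost-embeddable graphs have bounded clique number \cite[Lemma 21]{DMW}.

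\section{Upper bound for minor-free graphs}\label{sec:minor}

We begin with the endgame.

\begin{definition}
A connected graph $H$ is \emph{$q$-fast} if $q$ cops who start together at any vertex of $H$ can capture the robber on $H$ within $3|V(H)|$ rounds, wherever he starts.
\end{definition}

Connected planar graphs are $3$-fast: the cops walk to the starting positions given by Theorem~\ref{thm:PT} and then follow that strategy.
For an excluded minor, we use the clique-minor strategy of Andreae \cite{And} and add a way of charging for the cops' travel.

\begin{lemma}\label{lem:fast}
For $t\ge3$, every connected $K_t$-minor-free graph $H$ is $(t-1)(t-2)$-fast.
\end{lemma}

\begin{proof}
Divide the cops into $t-1$ teams of size $t-2$, and let $R_0=V(H)$.
In stage $i$ we choose a nonempty connected set $B_i\subseteq R_{i-1}$, and we let $R_i$ be the vertex set of the robber's component of $H[R_{i-1}\setminus B_i]$.
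Thus $R_i$ spans a component of $H-(B_1\cup\dots\cup B_i)$.
After stage $i$, call $B_j$ \emph{active} if it has a neighbor in $R_i$.
The set $B_i$ is active because $R_{i-1}$ is connected, and an inactive set never becomes active again.
We maintain the following properties after stage $i$.
\begin{itemize}
\item[(a)] Any two active sets are joined by an edge.
\item[(b)] Each active set is guarded by its own team, which stands in that set.
\item[(c)] All other teams, which we call \emph{free}, stand in $B_i$.
\end{itemize}
Stage $1$ takes no time, with $B_1$ consisting of the starting vertex.

Suppose that stage $i$ is complete.
By (a), the active sets and $R_i$ are the branch sets of a complete minor.
Hence at most $t-2$ sets are active, and some team is free.
Choose $x\in R_i$ with a neighbor in $B_i$.
For each active $B_j$, choose a geodesic of $H[R_i]$ from $x$ to a vertex with a neighbor in $B_j$.
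Let $B_{i+1}$ be the union of these geodesics.
Stage $i+1$ consists of three steps.
\begin{enumerate}
\item The free teams walk to $x$. This takes at most $|B_i|$ rounds.
\item One free team guards the geodesics, using Lemma~\ref{lem:guard} in $H[R_i]$. This takes at most $|B_{i+1}|$ rounds, and it determines $R_{i+1}$.
\item For each $B_j$ that has now ceased to be active, its team walks to $B_{i+1}$. As $B_j$ is connected and has a neighbor in $B_{i+1}$, this takes at most $|B_j|$ rounds.
\end{enumerate}
Properties (a) and (c) clearly persist.
For (b), a robber who leaves the current territory must enter an active set $B_j$.
Since $B_j$ and all later territories lie in $R_{j-1}$, he has stayed in $R_{j-1}$ ever since the team of $B_j$ began to guard it, so he is captured.

The sets $B_j$ are disjoint and nonempty, so the process must end in a capture.
Each $B_j$ is charged at most once in each of the three steps, so the game lasts at most $3\sum_j|B_j|\le3|V(H)|$ rounds.
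\end{proof}

The next lemma turns a suitable division of the graph into a strategy.

\begin{lemma}\label{lem:parallel}
Let $G$ be a connected graph on $n$ vertices and let $1\le r\le n$ be an integer.
Let $S\subseteq V(G)$, let $T$ be a BFS forest of $G-S$, and let $W\subseteq V(G)\setminus S$.
Suppose that every component of $G-(S\cup T\up(W))$ is $q$-fast and has fewer than $r$ vertices.
Then at most $|S|+|W|+(q+1)n/r$ cops suffice to capture the robber within $5r$ rounds.
\end{lemma}

\begin{proof}
By adding the root paths one at a time, we partition $T\up(W)$ into at most $|W|$ subpaths of root paths.
We cut each such path, say with $p$ vertices, into $\lceil p/r\rceil$ segments with at most $r$ vertices.
The paths are disjoint, so there are at most $|W|+n/r$ segments, and each is a geodesic of $G-S$.

Apply Lemma~\ref{lem:cut} to a spanning tree of $G$ with unit weights.
We obtain a set $D$ with $|D|\le n/r$, which is nonempty as $n\ge r$.
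Every vertex of $G$ is at distance less than $r$ from $D$.

Place one stationary cop on each vertex of $S$, one cop on each segment, and $q$ cops on each vertex of $D$.
The robber must stay in $G-S$, so by Lemma~\ref{lem:guard} all segments are guarded from round $r$ on.
He is then confined to a component $C$ of $G-(S\cup T\up(W))$.
The $q$ cops from some vertex of $D$ walk together to $C$ in at most $r$ rounds, and they capture him in at most $3r$ further rounds.
\end{proof}

It remains to find $S$ and $W$.
We first extend the decomposition in Lemma~\ref{lem:surface} to vortices.
Placing a root inside the vortices is the device used for layered treewidth in \cite{DMW}.
Here the spanning tree is prescribed, and it may enter and leave the vortices many times.

\begin{lemma}\label{lem:vortex}
Let $\Gamma$ be $h$-almost-embeddable with apex set $A$, let $\Gamma'$ be a connected subgraph of $\Gamma-A$, and let $T$ be a rooted spanning tree of $\Gamma'$.
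Then $\Gamma'$ has a tree-decomposition in which every bag is covered by at most $b:=(6h+3)(h+2)$ root paths of $T$.
\end{lemma}

\begin{proof}
We use the notation of Definition~\ref{def:almost}.
Let $O$ be the set of vertices on the boundaries of the discs, and let $v_0$ be the root of $T$.
Start with the subgraph of $\Gamma_0$ induced by $(V(\Gamma')\cap V(\Gamma_0))\cup O$.
For each disc, add the edges $x_jx_{j+1}$ that are missing.
Then add a vertex $z$ adjacent to all of $O$, and also to $v_0$ if $v_0\in V(\Gamma_0)$.
Call the resulting graph $\Gamma^+$.

The Euler genus of $\Gamma^+$ is at most $3h$.
Indeed, we can draw a separate copy of $z$ inside each disc, and a further copy next to $v_0$ if needed.
We then merge the copies by at most $h$ identifications, each of which costs at most one handle.

Define a spanning tree $T^+$ of $\Gamma^+$, rooted at $z$, as follows.
Every neighbor of $z$ has parent $z$, and every other vertex $v\ne z$ keeps its parent in $T$.
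This is possible because such a vertex $v$ lies in no vortex, so the edge to its parent belongs to $\Gamma_0$.
Every root path of $T^+$ contains at most one vertex of $O$, and its intersection with $V(\Gamma')$ lies in a root path of $T$.

By Lemma~\ref{lem:surface}, $\Gamma^+$ has a tree-decomposition $(\cU,\gamma^+)$ whose bags are unions of at most $6h+3$ root paths of $T^+$.
Set
\[
\gamma(u)=V(\Gamma')\cap\Big(\gamma^+(u)\cup\bigcup_{x\in O\cap\gamma^+(u)}Q_x\Big).
\]
Each of these root paths contributes a subset of one root path of $T$ and at most $h+1$ further vertices.
Hence $\gamma(u)$ is covered by $b$ root paths of $T$.

We check that $(\cU,\gamma)$ is a tree-decomposition of $\Gamma'$.
Every edge of $\Gamma'$ is an edge of $\Gamma^+$ or lies in some $Q_x$, so it lies in a bag.
A vertex of $\Gamma'$ outside the vortices occurs at the same nodes as before.
For a vertex $v$ of $\Gamma'$ in a vortex, let $I_v=\{x\in O:v\in Q_x\}$.
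This set spans a nonempty subpath of some $x_1\dots x_m$, and it contains $v$ if $v\in V(\Gamma_0)$.
So $v\in\gamma(u)$ exactly when $\gamma^+(u)$ meets $I_v$.
As $I_v$ is connected in $\Gamma^+$, these nodes form a nonempty subtree.
\end{proof}

We can now prove the division theorem.
For graphs of bounded genus, a closely related statement follows from the partitions into geodesics of Pilipczuk and Siebertz \cite{PS}.
In general the set $S$ is needed: in a grid with an added universal vertex, every geodesic has at most three vertices.

\begin{theorem}\label{thm:division}
Let $h=h(t)$ be as in Theorem~\ref{thm:RS}, and let $b=(6h+3)(h+2)$.
For every $K_t$-minor-free graph $G$ on $n$ vertices and every $1\le r\le n$, there are a set $S\subseteq V(G)$, a BFS forest $T$ of $G-S$, and a set $W\subseteq V(G)\setminus S$ such that
\[
|S|\le 3hn/r,\qquad |W|\le bn/r,
\]
and every component of $G-(S\cup T\up(W))$ has fewer than $r$ vertices.
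\end{theorem}

\begin{proof}
Let $(\cT,\beta)$ be given by Theorem~\ref{thm:RS}, and let $A_x$ be the apex set of the torso of $x$.
Lemma~\ref{lem:cut}, applied to a standard weighting, gives a nonempty set $Z$ of at most $n/r$ nodes such that
\begin{equation}\label{eq:small}
\text{every connected set avoiding }\textstyle\bigcup_{z\in Z}\beta(z)\text{ has fewer than $r$ vertices.}
\end{equation}
Let $\cT_Z$ be the minimal subtree containing $Z$, and let $E_Z$ be the set of its edges with an end in $Z$.
The nodes of $\cT_Z$ outside $Z$ have degree at least two in $\cT_Z$.
So the degrees of the nodes in $Z$ sum to at most $2|Z|-2$, and $|E_Z|\le2|Z|$.
Let $S$ be the union of the sets $A_z$ for $z\in Z$ and the adhesion sets of the edges in $E_Z$.
Then $|S|\le3hn/r$.

Fix a component $H$ of $G-S$.
It suffices to find a BFS tree $T_H$ of $H$ and a set $W_H$ of at most $b|V(H)|/r$ vertices such that every component of $H-T_H\up(W_H)$ has fewer than $r$ vertices.
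If $H$ avoids the bags of $Z$, then by \eqref{eq:small} we may take $W_H=\emptyset$.
So suppose that $Y:=V(H)\cap\beta(z)$ is nonempty for some $z\in Z$.
Let $\Gamma'$ be the subgraph of the torso of $z$ induced by $Y$, and note that $Y\cap A_z=\emptyset$.

\begin{claim}\label{claim}
Every component $K$ of $H-Y$ has fewer than $r$ vertices, and its neighborhood $N_H(K)$ is a clique of $\Gamma'$.
\end{claim}

\begin{proof}
The nodes whose bags meet $H$ form a subtree.
It contains no edge of $E_Z$, since $H$ avoids the corresponding adhesion sets.
Every path between two nodes of $Z$ uses an edge of $E_Z$, so $z$ is the only node of $Z$ in this subtree.
Thus $K$ avoids all bags of $Z$, and \eqref{eq:small} applies.
Moreover, the nodes whose bags meet $K$ lie in one component of $\cT-z$.
Hence $N_H(K)$ lies in the adhesion set of the edge joining $z$ to that component.
\end{proof}

By Claim~\ref{claim}, the vertices of $Y$ on any path of $H$, taken in order, form a path of $\Gamma'$.
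Let $T_H$ be a BFS tree of $H$ rooted in $Y$.
Joining each non-root vertex of $Y$ to its nearest proper ancestor in $Y$ therefore gives a rooted spanning tree $T'$ of $\Gamma'$.
Every root path of $T'$ is contained in a root path of $T_H$.
So Lemma~\ref{lem:vortex} gives a tree-decomposition $(\cU,\gamma)$ of $\Gamma'$ in which each bag is covered by $b$ root paths of $T_H$.

Assign each vertex of $Y$ to a node of $\cU$ whose bag contains it.
For each component $K$ of $H-Y$, assign all of $V(K)$ to one node whose bag contains the clique $N_H(K)$.
Weight each node by the number of vertices assigned to it.
Lemma~\ref{lem:cut} gives a set $Z'$ of at most $|V(H)|/r$ nodes such that every component of $\cU-Z'$ has weight less than $r$.
The set $X=\bigcup_{u\in Z'}\gamma(u)$ is contained in $T_H\up(W_H)$ for some $W_H$ with $|W_H|\le b|V(H)|/r$.

It remains to show that each component $J$ of $H-X$ has fewer than $r$ vertices.
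If $J$ avoids $Y$, this follows from Claim~\ref{claim}.
Otherwise $V(J)\cap Y$ is connected in $\Gamma'-X$, so all nodes whose bags meet it lie in one component $U$ of $\cU-Z'$.
Every component $K$ of $H-Y$ that meets $J$ has a neighbor in $V(J)\cap Y$, and so it is assigned to a node of $U$.
Hence all vertices of $J$ are assigned to $U$, and $|V(J)|<r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Let $q=(t-1)(t-2)$ and $a=3h+b+q+1$.
By Theorem~\ref{thm:division} and Lemmas~\ref{lem:fast} and~\ref{lem:parallel}, for every integer $1\le r\le n$, at most $an/r$ cops capture the robber within $5r$ rounds.
Taking $r=\lceil\sqrt n\rceil$ gives $\thc(G)\le(a+5)\sqrt n+5$.

If $k\ge n$, then $\capt_k(G)=0$.
If $a\le k<n$, we take $r=\lceil an/k\rceil\le n$ and obtain $\capt_k(G)\le5(a+1)n/k$.
If $q\le k<a$, then Lemma~\ref{lem:fast} gives $\capt_k(G)\le3n\le3an/k$.
So $C_t=5(a+1)$ works.
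\end{proof}

\section{Upper bounds for graphs on surfaces}\label{sec:surfaces}

The arguments in this section do not use the structure theorem.

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Let $T$ be a BFS tree of $G$, and take $W_0$ and the tree-decomposition from Lemma~\ref{lem:surface}.
Given an integer $1\le r\le n$, apply Lemma~\ref{lem:cut} to a standard weighting to obtain $Z$, and let $W=W_0\cup\bigcup_{z\in Z}W_z$.
Then $|W|\le2g+3n/r$.
Every component of $G-T\up(W)$ has fewer than $r$ vertices and is planar, hence $3$-fast.
By Lemma~\ref{lem:parallel} with $S=\emptyset$, at most $2g+7n/r$ cops capture the robber within $5r$ rounds.
The choice $r=\lceil\sqrt n\rceil$ gives the bound on $\thc(G)$.

Now let $m=k-2g\ge3$, where we may assume that $m<n$.
If $m\ge7$, take $r=\lceil7n/m\rceil$.
Then $r\le n$ and $r\le8n/m$, so $\capt_k(G)\le40n/m$.
If $m\le6$, let at most $2g$ cops guard the root paths of $W_0$.
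Within $n$ rounds the robber is confined to a planar component.
Three further cops reach the starting positions of Theorem~\ref{thm:PT} for that component within $n$ rounds, and win within $2n$ more.
Hence $\capt_k(G)\le4n\le24n/m$.
\end{proof}

For graphs of small radius we reuse the cops.

\begin{lemma}\label{lem:radius}
Let $s\ge2$ and $1\le\rho<n$ be integers, and let $G$ be a connected graph with $n$ vertices, Euler genus $g$ and radius at most $\rho$.
Then $2g+6s+6$ cops can capture the robber within $3\rho\lceil\log_s(n/\rho)\rceil+4\rho$ rounds.
\end{lemma}

\begin{proof}
Let $T$ be a BFS tree rooted at a central vertex.
By walking to the root and using Lemma~\ref{lem:guard}, any cop can guard any prescribed root path within $2\rho+1\le3\rho$ rounds.
Take $W_0$ and $(\cT,\beta)$ from Lemma~\ref{lem:surface}, with a standard weighting.
We play in phases of $3\rho$ rounds.
We reserve $2g$ cops to guard $T\up(W_0)$ from the end of the first phase on.
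Guarding a bag then requires only three more cops.

After $i$ phases, we will have a subtree $U$ of $\cT$ with the following properties, where $\partial U$ is the set of nodes outside $U$ with a neighbor in $U$.
\begin{itemize}
\item The weight of $U$ is at most $n/s^i$.
\item $|\partial U|\le2$, and the bags of $\partial U$ are guarded.
\item Every node whose bag contains the robber's vertex lies in $U$.
\end{itemize}
The last property persists while the bags of $\partial U$ are guarded, because $U$ is a component of $\cT-\partial U$.
Initially $U=\cT$.

For the next phase, let $w>0$ be the weight of $U$.
Lemma~\ref{lem:cut} with $r=w/s$ gives a set $Z$ of at most $s$ nodes of $U$.
The minimal subtree $\cT'$ containing $Z\cup\partial U$ has at most $s+2$ leaves.
It therefore has at most $s$ nodes of degree at least three, and these lie in $U$.
Add them to $Z$ to obtain $Z^+$, with $|Z^+|\le2s$.
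At least $6s$ cops are free, and they guard the bags of $Z^+$ by the end of the phase.

The nodes whose bags contain the robber's vertex now lie in one component $U'$ of $U-Z^+$, which has weight less than $w/s$.
We have $\partial U'\subseteq Z^+\cup\partial U\subseteq V(\cT')$.
If $\partial U'$ contained three nodes, the paths between them would meet at a node of $U'$ with degree at least three in $\cT'$, contrary to the choice of $Z^+$.
So $|\partial U'|\le2$.
We keep the guards of these bags, release the guards of all other bags, and replace $U$ by $U'$.

After $\lceil\log_s(n/\rho)\rceil\ge1$ phases, the robber is confined to a connected induced subgraph of $G-T\up(W_0)$ with at most $\rho$ vertices.
This subgraph is planar.
Three free cops reach the starting positions of Theorem~\ref{thm:PT} within $2\rho$ rounds, and win within $2\rho$ more.
\end{proof}

\section{Lower bounds}\label{sec:lower}

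We first show that the number of phases in Lemma~\ref{lem:radius} has the right order.

\begin{lemma}\label{lem:example}
Let $k,L\ge1$, $\ell\ge2$ and $n\ge4\ell(k+1)^L$ be integers.
There is a connected planar graph $G$ with $n$ vertices, radius at most $2\ell$, and $\capt_k(G)\ge L\ell$.
\end{lemma}

\begin{proof}
Take the complete $(k+1)$-ary rooted tree of depth $L$, and call its $N\le2(k+1)^L$ vertices \emph{nodes}.
Replace each edge by a path of length $\ell$, and join a new vertex $o$ to each node by a path of length $\ell+1$.
The result is planar, because trees are outerplanar.
It has $2\ell N+2-\ell\le n$ vertices, and we attach leaves to $o$ to bring the order to $n$.
Every vertex is within distance $\ell+1+\lfloor\ell/2\rfloor\le2\ell$ of $o$.

Two children of a node $v$ are at distance $2\ell$, and the unique geodesic between them has midpoint $v$.
Hence no vertex is within distance $\ell-1$ of both, and only $v$ is within distance $\ell$ of both.

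We show by induction on $i\le L$ that the robber can be at a node of depth $i$, uncaptured, after the cops' move in round $i\ell-1$.
One of the $k+1$ children of the root is at distance at least $\ell$ from every cop's initial position.
He starts there and waits, which settles the case $i=1$.

Suppose that he is at a node $v$ of depth $i<L$ at the stated time.
No cop is at $v$, so some child $u$ of $v$ is at distance at least $\ell+1$ from every cop.
He walks straight to $u$.
After his $j$th move, where $1\le j\le\ell$, he is at distance $\ell-j$ from $u$.
Both before and after their reply, the cops are at distance at least $\ell+1-j$ from $u$.
So he reaches $u$ and survives the cops' move in round $(i+1)\ell-1$.
The case $i=L$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Theorem~\ref{thm:genus} gives $M(n,k,\rho)\le40n/k$.
If $k\rho\le n$, apply Lemma~\ref{lem:radius} with $s=\lfloor k/6\rfloor-1\ge2$.
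Since $\log s=\Theta(\log k)$ and $n/\rho\ge k$, we obtain $M(n,k,\rho)=O(\rho\log(n/\rho)/\log k)$.

For the lower bounds, let $\ell=\lfloor\rho/2\rfloor\ge2$.
Suppose first that $n\ge4\ell(k+1)$, which implies $k\rho<n$.
Let $L=\lfloor\log_{k+1}(n/(4\ell))\rfloor\ge1$.
Then $n/\rho<2(k+1)^{L+1}\le k^{6L}$, so Lemma~\ref{lem:example} gives
\[
M(n,k,\rho)\ge L\ell=\Omega\!\left(\frac{\rho\log(n/\rho)}{\log k}\right).
\]

Now suppose that $n<4\ell(k+1)$, and let $\ell'=\lfloor n/(4(k+1))\rfloor<\ell$.
If $\ell'\ge2$, then Lemma~\ref{lem:example} with $L=1$ gives $M(n,k,\rho)\ge\ell'$.
Otherwise $n/k=O(1)$, and a star gives $M(n,k,\rho)\ge1$ because $k<n$.
In both cases $M(n,k,\rho)=\Omega(n/k)$.
If also $k\rho\le n$, then $n/\rho<2(k+1)\le k^2$, and so $\rho\log(n/\rho)/\log k\le2\rho\le2n/k$.
This gives the required bound in that range as well.
\end{proof}

Finally, we show that the condition $g=O(\sqrt n)$ is necessary for the square-root throttling bound.
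The construction is that of Bonato et al.\ \cite[Theorem 2.1]{Opt}, with gadgets of fixed size.

\begin{lemma}\label{lem:threshold}
For every $K>0$ there is $C>0$ such that, for all sufficiently large $n$, some connected graph $G$ with $n$ vertices and Euler genus at most $C\sqrt n$ satisfies $\thc(G)\ge K\sqrt n$.
\end{lemma}

\begin{proof}
Cop numbers are unbounded \cite{AF}, so fix a connected graph $H$ with $q:=c(H)>K^2$.
Let $N=\lfloor\sqrt{n/q}\rfloor$ and $\ell=\lfloor(n-1)/N\rfloor-|V(H)|$.
Take $N$ copies of $H$, and join one vertex of each copy to a common vertex $o$ by a path with $\ell$ internal vertices.
Attach leaves to $o$ to bring the order to $n$.
The Euler genus of this graph $G$ is at most $N$ times that of $H$.

If there are fewer than $qN$ cops, then some copy of $H$, together with the interior of its path, initially contains fewer than $q$ cops.
The robber follows a winning strategy against these cops inside the copy.
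When one of them is outside the copy, he treats her as standing at the vertex where the path is attached.
No other cop can enter the copy in the first $\ell$ rounds.
Hence $\thc(G)\ge\min\{qN,\ell\}=(1-o(1))\sqrt{qn}$.
\end{proof}

The graphs in Lemma~\ref{lem:threshold} exclude a complete minor that depends only on $K$.
So the constant $C_t$ in Theorem~\ref{thm:minor} must tend to infinity with $t$.

\appendix
\section{Proof of Lemma~\ref{lem:surface}}\label{app}

\begin{proof}
We may assume that $\Gamma$ has an edge.
Embed $\Gamma$ in a surface $\Sigma$ of minimum Euler genus $g'\le g$, so that all faces are open discs \cite{MT}.
Put a new vertex in each face and join it to every corner of that face.
This gives a loopless multigraph $\Delta$ with triangular faces.
Extend $T$ to $\Delta$ by attaching the new vertices as leaves.
It suffices to prove the lemma for $\Delta$, since we can then restrict the bags to $V(\Gamma)$ and replace each new vertex in $W_0$ or $W_x$ by its parent.

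Since $\Sigma\setminus T$ is connected, the dual of $\Delta$ has a spanning tree $D$ that uses only duals of edges outside $T$.
Let $L$ be the set of edges of $\Delta$ that are neither in $T$ nor dual to an edge of $D$.
If $\Delta$ has $f$ faces, then Euler's formula gives
\[
|L|=|E(\Delta)|-(|V(\Delta)|-1)-(f-1)=g'.
\]
Let $W_0$ be the set of ends of the edges in $L$, so that $|W_0|\le2g$.

If $g'=0$, then $\Delta$ is planar.
Otherwise, note that $\Sigma\setminus(T\cup L)$ is obtained by gluing the faces along the tree $D$, so it is an open disc.
Repeatedly delete a leaf of $T$ that lies outside $T\up(W_0)$, together with its edge.
Such a leaf is incident with no edge of $L$, so the complement remains an open disc.
In the end this disc contains $\Delta-T\up(W_0)$, which is therefore planar.

For a face $x$, let $W_x$ be the set of its three vertices, and let $\beta(x)=T\up(W_0\cup W_x)$.
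We claim that $(D,\beta)$ is a tree-decomposition.
Every edge lies on a face, and so in a bag.
The root and the vertices of $T\up(W_0)$ lie in all bags.
Let $v$ be any other vertex, and let $T_v$ be the subtree formed by $v$ and its descendants.
Then $v\in\beta(x)$ exactly when $x$ is incident with a vertex of $T_v$.
The boundary of a thin disc around $T_v$ is a closed curve that visits exactly these faces.
It crosses the edge from $v$ to its parent once.
Every other edge it crosses is dual to an edge of $D$, because $T_v$ avoids $W_0$.
Cutting the curve at the parent edge therefore gives a walk in $D$ that visits exactly the nodes whose bags contain $v$.
So these nodes form a subtree.
\end{proof}

\end{document}
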